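\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcW}{\mathcal{W}}
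\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Subgroup zeta functions of generic class-2-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute almost all local subgroup zeta functions of a generic
class-$2$-nilpotent group, for any number $d$ of generators and any rank
$n$ of the derived group. The formula is a finite sum of generating
functions of explicit cones, weighted by point counts of smooth
projective varieties of Lie algebra filtrations. The cohomology of these
varieties cannot cancel. This allows us to solve the uniformity problem
for generic groups for all but finitely many pairs $(d,n)$: for
$d\geq 14$, the subgroup zeta function is finitely uniform if and only if
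$n\leq 2$ or $n\geq\binom d2-2$. We also determine candidate poles, the
degree of subgroup growth, and all local subgroup zeta functions of the
groups $\Delta_{m,2}$ of Berman, Klopsch and Onn.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper computes the subgroup zeta functions of class-$2$-nilpotent
groups whose structure constants are in general position, and determines
when their Euler factors vary uniformly with the prime.

\subsection{Subalgebra zeta functions of Lie rings and algebras}
Let $\lri$ be a compact discrete valuation ring, of any characteristic,
with residue field $\Fq$. For an $\lri$-Lie algebra $L$ that is free of
finite rank, the \emph{subalgebra zeta function} is
\[
\zeta_L(s)=\sum_{\Lambda\leq L}|L:\Lambda|^{-s},
\]
where $\Lambda$ ranges over the $\lri$-subalgebras of finite index.
Grunewald, Segal and Smith \cite{GSS} introduced these series and proved
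that they are rational in $p^{-s}$ for $\lri=\Zp$. The general formula of
du Sautoy and Grunewald \cite{dSG} requires a resolution of
singularities, which is rarely within reach. Explicit formulae are much
scarcer for subalgebras than for ideals. For example, Voll \cite{Voll20}
computes the ideal zeta functions of all the class-$2$-nilpotent Lie rings
$L_{m,n}$ of \cite{BKO}, and notes that their subalgebra zeta functions
are known only for $m=1$.

\subsection{The Lie rings $L_\beta$ and their subalgebra zeta functions}
Fix $d\geq 2$ and $n\geq 1$, and put $V=\Z^d$, $W=\Z^n$ and
$N=\binom d2$. Let $\bfB$ be the affine space over $\Z$ of linear maps
$\beta:\bigwedge^2V\to W$. Each $\beta\in\bfB(\lri)$ defines a Lie algebra
$L_\beta(\lri)=\lri^d\oplus\lri^n$ with central second summand and bracket
$\beta$ on the first.

A \emph{type} is a pair $\tau=(\lambda,\mu)$ of integer sequences
\[
0\leq\lambda_1\leq\dots\leq\lambda_d,\qquad 0\leq\mu_1\leq\dots\leq\mu_n.
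\]
We put $|\tau|=|\lambda|+|\mu|$ and
$m_{ijk}=\mu_k-\lambda_i-\lambda_j$ for $1\le i<j\le d$, $1\le k\le n$.
Let $\Fl_\tau$ be the flag variety of pairs of ascending filtrations
$(V_a)_{a\geq0}$ of $V$ and $(W_a)_{a\geq 0}$ of $W$ with
\[
\dim V_a=\#\{i\mid\lambda_i\leq a\},\qquad
\dim W_a=\#\{k\mid\mu_k\leq a\}.
\]
The pairs that filter the Lie algebra form a closed subscheme
\[
X_\tau(\beta)=\{(V_\bullet,W_\bullet)\in\Fl_\tau\mid
\beta(V_a,V_b)\subseteq W_{a+b}\text{ for all }a,b\}.
\]
Its expected dimension is
\[
\delta(\tau)=\dim\Fl_\tau-\#\{(i,j,k)\mid m_{ijk}\geq1\}.
\]
We call a point $\beta$ of $\bfB$ over a field \emph{transverse} if every
$X_\tau(\beta)$ is empty or smooth of pure dimension $\delta(\tau)$.
Finally, writing $x_+=\max\{x,0\}$, we set
\[
E(\tau)=d|\mu|+\sum_{i<j}(\lambda_j-\lambda_i)+\sum_{k<l}(\mu_l-\mu_k)
-\sum_{i<j,\;k}(m_{ijk})_+ .
\]

The hyperplanes $\lambda_1=0$, $\lambda_i=\lambda_{i+1}$, $\mu_1=0$,
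$\mu_k=\mu_{k+1}$ and $m_{ijk}=0$ divide the cone of real types into a
finite set $\mathcal C_{d,n}$ of relatively open rational cones. Both
$X_\tau(\beta)$ and $\delta(\tau)$ depend only on the cone $C$ containing
$\tau$, and we denote them by $X_C(\beta)$ and $\delta(C)$. As $E$ is
linear on the closure of $C$, the sum over the types in $C$
\[
Z_C(q,t)=\sum_{\tau\in C}q^{E(\tau)}t^{|\tau|}
\]
is a rational function in $q$ and $t$.

\begin{theorem}\label{thm:main}
The transverse points form an open subscheme $\bfU\subseteq\bfB$ with
$\bfU_\Q\neq\varnothing$. If $\beta\in\bfB(\lri)$ has transverse
reduction, then
\begin{align}
\zeta_{L_\beta(\lri)}(s)
&=\sum_\tau|X_\tau(\beta)(\Fq)|\,q^{E(\tau)-\delta(\tau)-s|\tau|}
\label{eq:main}\\
&=\sum_{C\in\mathcal C_{d,n}}
\frac{|X_C(\beta)(\Fq)|}{q^{\delta(C)}}\,Z_C(q,q^{-s}).\label{eq:main2}
\end{align}
\end{theorem}

Among the $\beta\in\bfB(\Z)$ with coefficients bounded by $T$, the
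proportion that is transverse over $\Q$ therefore tends to $1$ as
$T\to\infty$. Each such $\beta$ is transverse modulo almost every prime.

\begin{example}
Let $d=n=5$. A general five-dimensional space of alternating forms on
$\Q^5$ meets the variety of forms of rank two in a curve $\mathcal Q$ of
genus one. A form of rank two vanishes on $q+1$ hyperplanes, so the
coefficient of $q^{-2s}$ in \eqref{eq:main} is
\[
\binom62_q+q^5(q+1)\,|\mathcal Q(\Fq)|.
\]
\end{example}

\subsection{Nilpotent groups and uniformity}
For $\beta\in\bfB(\Z)$, let $G_\beta$ be the central extension of $V$ by
$W$ with commutator map $\beta$. Every finitely generated torsion-free
group of class two has this form. Its \emph{subgroup zeta function}
satisfies
\[
\zeta_{G_\beta}(s):=\sum_{H\leq G_\beta}|G_\beta:H|^{-s}
=\prod_{p\text{ prime}}\zeta_{L_\beta(\Zp)}(s);
\]
see Section~\ref{subsec:lattices}. It is \emph{finitely uniform} if there
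are finitely many $Z_1,\dots,Z_r\in\Q(q,t)$ such that, for almost all $p$,
the factor at $p$ is one of the $Z_i(p,p^{-s})$.

The question which groups have this property goes back to \cite{GSS}. Du
Sautoy \cite{dS} found a class-$2$ group that does not, and du Sautoy and
Lee \cite{dSL} recently disproved the conjecture of \cite{GSS} that free
nilpotent groups have uniform normal zeta functions. Our second theorem
answers the question for generic groups of class two.

\begin{theorem}\label{thm:uniform}
Let $1\leq n\leq N$ and $n_0=\min\{n,N-n\}$. Assume that $(d,n_0)$ is none
of the ten pairs
\begin{equation}\label{eq:exc}
\begin{gathered}
(5,4),\ (6,4),\ (7,4),\ (7,10),\ (8,13),\\
(8,14),\ (10,16),\ (11,3),\ (13,3),\ (13,4).
\end{gathered}
\end{equation}
Then there is a nonempty open subset of $\bfB_\Q$ such that, for every
$\beta\in\bfB(\Z)$ in it, $\zeta_{G_\beta}(s)$ is finitely uniform if and
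only if
\[
n_0\leq2\qquad\text{or}\qquad(d,n_0)\in\{(4,3),(5,3)\}.
\]
\end{theorem}

We do not decide the cases \eqref{eq:exc}.
Proposition~\ref{prop:criterion} reduces each of them to a question about
finitely many smooth projective varieties.

\subsection{Previous work}
A point $\beta$ whose $\GL_d\times\GL_n$-orbit is open, with smooth orbit
map, is transverse (Lemma~\ref{lem:open}). Theorem~\ref{thm:main} thus
covers several cases that were studied separately.

\begin{example}
For $n=1$, $d$ even and $\beta$ unimodular, $G_\beta$ is a higher
Heisenberg group. Shen and Voll \cite{ShV} recently computed the subgroup
zeta functions of these groups, in a more economical form than
\eqref{eq:main2}.
\end{example}

\begin{example}
For $n=N$ and $\beta$ an isomorphism, $G_\beta$ is free nilpotent of class
two. This case is due to Siconolfi, Vantomme and Voll \cite{SVV}.
\end{example}

\begin{example}
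For $d=2m+1$ and $n=2$, the open orbit contains the Lie ring $L_{m,2}$ of
the group $\Delta_{m,2}$ from \cite{BKO}. The case $m=1$ is contained in
\cite{Voll06}. Theorem~\ref{thm:delta} gives a purely combinatorial
formula for all $m$ and all $\lri$.
\end{example}

\subsection{Related work}
The varieties $X_\tau(\beta)$ are Hessenberg varieties in the sense of
Goresky, Kottwitz and MacPherson \cite{GKM}; see also \cite{DLP}. The
mechanism behind Theorem~\ref{thm:main} is theirs: they pave certain
affine Springer fibres by affine bundles over smooth Hessenberg varieties.
Our observation is that it applies to subgroup counting, where the
required smoothness holds for generic structure constants. In subgroup
growth, the closest precedents are Voll's formula for normal zeta
functions under a smoothness hypothesis on the Pfaffian hypersurface
\cite{Voll05} and Rossmann's algorithms for Newton non-degenerate cone
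integrals \cite{Ross}. The passage from point counts to cohomology in
Lemma~\ref{lem:pure} is in the spirit of \cite{Serre}. The duality
$n\leftrightarrow N-n$ for class-$2$ Lie algebras is classical; see
\cite{Gauger}.

\subsection{Organization and notation}
Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in
Sections~\ref{sec:main} and~\ref{sec:uniform}. Section~\ref{sec:cor}
treats poles, degrees of growth and the groups $\Delta_{m,2}$.

We write $[n]=\{1,\dots,n\}$, and $\mfp=\pi\lri$ for the maximal ideal
of $\lri$. The standard bases of $V$ and $W$ are $(v_i)$ and $(z_k)$, and
$\beta(v_i,v_j)=\sum_k\beta_{ij}^kz_k$. We keep the letters $V$ and $W$
after extending scalars. The group $\bfG=\GL_d\times\GL_n$ acts on $\bfB$
by $(g\beta)(u,v)=g_2\beta(g_1^{-1}u,g_1^{-1}v)$. Gaussian binomials are
written $\binom ab_q$. In a sequence, $x^r$ stands for $r$ copies of $x$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

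\subsection{Informal overview of the proof}
A subalgebra gives a pair of lattices in $\lri^d$ and $\lri^n$. The
lattices have a type $\tau$ and induce filtrations modulo $\mfp$. Being a
subalgebra amounts to a system of congruences, with moduli $\pi^{m_{ijk}}$,
on a pair of adapted bases. Modulo $\mfp$ this system defines
$X_\tau(\beta)$. Transversality says that its Jacobian matrix has full
rank there, so Hensel's lemma counts the solutions for all moduli at once.

\subsection{Transversality}
Let $F_\tau\in\Fl_\tau$ be the standard pair of filtrations, given by
$V_a=\langle v_i\mid\lambda_i\leq a\rangle$ and
$W_a=\langle z_k\mid\mu_k\leq a\rangle$. Let $\bfP_\tau$ be its stabilizer,
so that $\Fl_\tau=\bfG/\bfP_\tau$. The subspace
\[
\bfB_\tau=\{\gamma\in\bfB\mid\gamma_{ij}^k=0
\text{ whenever }m_{ijk}\geq1\}
\]
consists of the $\gamma$ with $F_\tau\in X_\tau(\gamma)$, and is stable
under $\bfP_\tau$. Hence $X_\tau(\beta)$ is the zero scheme of the section
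$g\mapsto g^{-1}\beta$ of the vector bundle
$\bfG\times^{\bfP_\tau}(\bfB/\bfB_\tau)$. It is smooth of dimension
$\delta(\tau)$ at a geometric point $gF_\tau$ exactly when the differential
of the section is surjective there, that is, when
\begin{equation}\label{eq:trans}
\Lie(\bfG)\cdot(g^{-1}\beta)+\bfB_\tau=\bfB .
\end{equation}

\begin{lemma}\label{lem:open}
The transverse points form an open subscheme $\bfU$ of $\bfB$ with
$\bfU_\Q\neq\varnothing$, over which the $X_\tau(\beta)$ form smooth
projective families. If $\Lie(\bfG)\cdot\beta=\bfB$, then $\beta$ is
transverse.
\end{lemma}

\begin{proof}
The scheme $\{(F,\beta)\mid F\in X_\tau(\beta)\}$ is a vector bundle over
$\Fl_\tau$, hence smooth over $\Z$. Its projection to $\bfB$ is projective,
and is smooth precisely at the points satisfying \eqref{eq:trans}. The
image of the non-smooth locus is thus closed. By generic smoothness in
characteristic zero, it does not contain $\bfB_\Q$. There are only
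finitely many such images, one for each cone in $\mathcal C_{d,n}$, and
$\bfU$ is the complement of their union. The last claim follows from
\eqref{eq:trans}, since its hypothesis is $\bfG$-invariant.
\end{proof}

\subsection{Parametrizing lattices}\label{subsec:lattices}
A submodule $\Lambda$ of finite index in $L_\beta(\lri)$ has an image
$\Lambda_1\leq\lri^d$ and an intersection $\Lambda_2$ with the second
summand $\lri^n$. A given pair $(\Lambda_1,\Lambda_2)$ arises from
$|\Hom(\Lambda_1,\lri^n/\Lambda_2)|=|\lri^n:\Lambda_2|^d$ submodules. These
are subalgebras if and only if
\begin{equation}\label{eq:sub}
\beta(\Lambda_1,\Lambda_1)\subseteq\Lambda_2 .
\end{equation}
Therefore
\begin{equation}\label{eq:pairs}
\zeta_{L_\beta(\lri)}(s)=\sum_{(\Lambda_1,\Lambda_2)\text{ with }\eqref{eq:sub}}
|\lri^d:\Lambda_1|^{-s}\,|\lri^n:\Lambda_2|^{d-s};
\end{equation}
compare \cite[Section~6]{GSS}. The same count over $\Z$ applies to the
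subgroups of $G_\beta$. Indeed, if \eqref{eq:sub} holds, then the preimage
of $\Lambda_1$ in $G_\beta/\Lambda_2$ is abelian, so it splits over the
free abelian group $\Lambda_1$. This gives the Euler product in the
introduction.

The pairs $(\Lambda_1,\Lambda_2)$ with elementary divisors
$(\pi^{\lambda_i})$ and $(\pi^{\mu_k})$ form the $\bfG(\lri)$-orbit of
\[
\Lambda_\tau=\Bigl(\bigoplus_i\pi^{\lambda_i}\lri\,v_i,\
\bigoplus_k\pi^{\mu_k}\lri\,z_k\Bigr).
\]
The stabilizer of $\Lambda_\tau$ consists of the $(g_1,g_2)$ for which the
$(j,i)$-entry of $g_1$ is divisible by $\pi^{(\lambda_j-\lambda_i)_+}$, and
likewise for $g_2$ and $\mu$. The orbit therefore has size
\begin{equation}\label{eq:orbit}
|\Fl_\tau(\Fq)|\;q^{\sum_{i<j}(\lambda_j-\lambda_i)
+\sum_{k<l}(\mu_l-\mu_k)-\dim\Fl_\tau}.
\end{equation}

\subsection{Solving the congruences}
The pair $g\Lambda_\tau$ satisfies \eqref{eq:sub} if and only if
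\begin{equation}\label{eq:cong}
(g^{-1}\beta)_{ij}^k\equiv0\bmod\pi^{m_{ijk}}\qquad
\text{for all }(i,j,k)\in I,
\end{equation}
where $I=\{(i,j,k)\mid m_{ijk}\geq1\}$.

\begin{proposition}\label{prop:measure}
If $\beta$ has transverse reduction, then the set of $g\in\bfG(\lri)$
satisfying \eqref{eq:cong} has normalized Haar measure
\[
\frac{|X_\tau(\beta)(\Fq)|}{|\Fl_\tau(\Fq)|}\;q^{-\sum_I(m_{ijk}-1)}.
\]
\end{proposition}

\begin{proof}
Let $f:\bfG(\lri)\to\lri^I$ be given by the left-hand sides of
\eqref{eq:cong}. We have $f(g)\equiv0\bmod\mfp$ if and only if the
reduction of $gF_\tau$ lies in $X_\tau(\beta)$. The fraction in the
statement is the proportion of cosets of the first congruence subgroup on
which this holds. On any such coset, the differential of $f$ is surjective
modulo $\mfp$, by \eqref{eq:trans}. By Hensel's lemma, $f$ pushes the
uniform probability measure on the coset forward to the uniform
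probability measure on $\mfp^I$. For the latter, $\prod_I\mfp^{m_{ijk}}$
has measure $q^{-\sum_I(m_{ijk}-1)}$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
The number of pairs of type $\tau$ satisfying \eqref{eq:sub} is the
product of \eqref{eq:orbit} and the measure in
Proposition~\ref{prop:measure}. As $\delta(\tau)=\dim\Fl_\tau-|I|$, it
equals
\[
|X_\tau(\beta)(\Fq)|\,q^{E(\tau)-d|\mu|-\delta(\tau)}.
\]
Substituting this in \eqref{eq:pairs} gives \eqref{eq:main}. Grouping the
types by cones gives \eqref{eq:main2}. The first assertion of the theorem
is Lemma~\ref{lem:open}.\qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Throughout this section, $\beta\in\bfB(\Z)$ is transverse over $\Q$.

\subsection{Absence of cancellation}
Call a function $f$, defined on almost all primes, \emph{finitely
polynomial} if there is a finite set of rational functions $P\in\Q(x)$ such
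that, for almost all $p$, we have $f(p)=P(p)$ for one of them. Such
functions are closed under $\Q(p)$-linear combinations. A variety $X$ over
$\Q$ \emph{has finitely polynomial count} if $p\mapsto|X(\Fp)|$ is finitely
polynomial.

\begin{lemma}\label{lem:pure}
Let $X_1,\dots,X_r$ be smooth projective varieties over $\Q$, not
necessarily connected, and let $e_1,\dots,e_r\in\Z$. Suppose that
$f(p)=\sum_jp^{e_j}|X_j(\Fp)|$ is finitely polynomial. Then each $X_j$ has
finitely polynomial count, and its Hodge numbers $h^{a,b}$ vanish for
$a\neq b$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. Let $M^+$ and $M^-$ be the sums of the Galois
representations $H^i(X_{j,\overline\Q},\overline\Q_\ell)(-e_j)$ over even
and odd $i$, respectively. Let $\chi$ be the character of
$\overline\Q_\ell(-1)$. For almost all $p$, a geometric Frobenius element
at $p$ has $\chi$-value $p$, and $\tr M^+-\tr M^-$ takes the value $f(p)$
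on it. Let $\bfH$ be the Zariski closure of the image of the Galois group
on $M^+\oplus M^-\oplus\chi$.

By hypothesis there are finitely many $A_i,B_i\in\Z[x]$, with $B_i\neq0$,
such that
\[
\prod_i\bigl(B_i(\chi)(\tr M^+-\tr M^-)-A_i(\chi)\bigr)
\]
vanishes on almost all Frobenius classes. By Chebotarev's theorem it
vanishes on $\bfH$, so one factor vanishes on the identity component
$\bfH^\circ$. The character $\chi$ has infinite order on $\bfH^\circ$, so
its powers permute the irreducible representations of $\bfH^\circ$ freely.
The ring of virtual characters is hence a free $\Z[\chi^{\pm1}]$-module,
with a basis containing $1$. It follows that $\tr M^+-\tr M^-$ is a Laurent
polynomial in $\chi$ on $\bfH^\circ$.

Let $k=|\bfH:\bfH^\circ|$. The $k$-th power of a Frobenius element lies in
$\bfH^\circ$. By Deligne's theorem \cite{Deligne}, its eigenvalues have
even weight on $M^+$ and odd weight on $M^-$. Thus no composition factor of
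$M^-|_{\bfH^\circ}$ occurs in $M^+$ or is a power of $\chi$. We conclude
that $M^-=0$ and that, on $\bfH^\circ$, all composition factors of
$H^{2i}(X_j)$ equal $\chi^i$.

The eigenvalues of Frobenius at $p$ on $H^{2i}(X_j)$ are therefore $p^i$
times $k$-th roots of unity. Their sum is rational, again by
\cite{Deligne}, so it is $p^i$ times an integer of bounded size. Hence
$X_j$ has finitely polynomial count. Moreover, $H^{2i}(X_j)$ has a single
Hodge--Tate weight, that of $\chi^i$. The assertion on Hodge numbers
follows from the Hodge--Tate decomposition \cite{Faltings}.
\end{proof}

\begin{proposition}\label{prop:criterion}
The function $\zeta_{G_\beta}(s)$ is finitely uniform if and only if every
$X_\tau(\beta)$ has finitely polynomial count.
\end{proposition}

\begin{proof}
The condition is sufficient by \eqref{eq:main2}. Conversely, finite
uniformity implies that, for each $k$, the number of subgroups of index
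$p^k$ is a finitely polynomial function of $p$. By \eqref{eq:main}, this
number is $\sum_{|\tau|=k}p^{E(\tau)-\delta(\tau)}|X_\tau(\beta)(\Fp)|$.
Apply Lemma~\ref{lem:pure}.
\end{proof}

From now on, let $n\leq N$ and assume that $\beta$ is surjective over $\Q$.
We identify $W^*$ with a space $\mcW\subseteq\bigwedge^2V^*$ of alternating
forms. Its annihilator is $R=\ker\beta$.

\subsection{The uniform cases}
\begin{lemma}\label{lem:torus}
Suppose that, over $\overline\Q$, the space $\mcW$ is stable under a
one-parameter subgroup $T\leq\GL(V)$ having $d$ distinct weights on $V$.
Then $\zeta_{G_\beta}(s)$ is finitely uniform.
\end{lemma}

\begin{proof}
Call a smooth projective variety over $\overline\Q$ \emph{algebraic} if
its cohomology is spanned by classes of algebraic cycles. The motivic form
of the Bia{\l}ynicki-Birula decomposition \cite{Brosnan} shows that a smooth
projective $T$-variety is algebraic if and only if its fixed locus is.

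The group $T$ acts on $W=\bigwedge^2V/R$, fixes $\beta$, and hence acts on
$X=X_\tau(\beta)$. Consider the fibre $X'$ of $X$ over a filtration
$V_\bullet$. It consists of the $W_\bullet$ such that each $W_c$ contains
$\sum_{a+b\leq c}\beta(V_a,V_b)$. These sums increase with $c$. Choosing the
$W_c$ from the top downwards shows that $X'$ is empty or a tower of
Grassmann bundles. In particular it is algebraic. Only finitely many
$V_\bullet$ are fixed by $T$, so $X^T$ is a finite disjoint union of loci
$(X')^T$. Thus $X$ is algebraic.

The Galois group of $\Q$ therefore acts on each $H^{2i}(X)(i)$ through a
finite quotient, and the odd cohomology vanishes. So $X$ has finitely
polynomial count, and Proposition~\ref{prop:criterion} applies.
\end{proof}

The hypothesis of the lemma is symmetric in $\mcW$ and $R$, so to verify it
we may assume that $\dim\mcW=n_0$. It is trivial for $n_0=0$. For
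$n_0\in\{1,2\}$ we use Kronecker's normal form for alternating pencils; see
\cite{Gauger}. If $d$ is even, a general pencil is an orthogonal sum of
planes, and we let $T$ act with weights $\pm i$ on the $i$-th plane. If $d$
is odd, a general pencil is that of $L_{m,2}$, and \eqref{eq:chi} below
gives suitable weights. A single form of maximal rank is stable under a
maximal torus of its stabilizer, which has distinct weights as well.

For $(d,n_0)=(4,3)$, a general $\mcW$ is non-degenerate for the Pl\"ucker
quadric. By Witt's theorem it is conjugate to
$\Sym^2\otimes\bigwedge^2\subset\bigwedge^2(\overline\Q^2\otimes\overline\Q^2)$.
For $(d,n_0)=(5,3)$, a general $\mcW$ is conjugate to
$\Sym^2\subset\bigwedge^2\Sym^4(\overline\Q^2)$; see \cite{SK}. In these
cases we take $T$ in a maximal torus of
$\mathrm{SL}_2\times\mathrm{SL}_2$ and of $\mathrm{SL}_2$, respectively.
This proves the ``if'' part of Theorem~\ref{thm:uniform}.

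\subsection{Duality}
Let $\lambda$ be a sequence as above with $\lambda_1=0$, and let
$0\leq c<2\lambda_d$ and $0\leq r\leq n$. Put
\[
Y_{\lambda,c,r}(\beta)=X_\tau(\beta)\quad\text{for}\quad
\tau=\bigl(\lambda,(0^{n-r},(c+1)^r)\bigr).
\]
This variety parametrizes a filtration $V_\bullet$ together with an
$r$-dimensional space $U\subseteq\mcW$ of forms vanishing on
\[
\mcE=\sum_{a+b\leq c}V_a\wedge V_b\subseteq\textstyle\bigwedge^2V .
\]
For $n<N$, let $\beta^\perp:\bigwedge^2V^*\to R^*$ be the restriction map.
Its space of forms is $R$. Transversality is invariant under $\GL_n$, so it
defines a nonempty open condition on the Grassmannian of subspaces $\mcW$.
Hence $\beta^\perp$, too, is transverse for $\beta$ in a nonempty open set.

\begin{lemma}\label{lem:dual}
All $Y_{\lambda,c,r}(\beta)$ have finitely polynomial count if and only if
all $Y_{\lambda,c,r}(\beta^\perp)$ do.
\end{lemma}

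\begin{proof}
Fix $\lambda$ and $c$. Let $y_j(p)$ be the number of filtrations over $\Fp$
with $\dim(\mcW\cap\mcE^\perp)=j$. For almost all $p$,
\[
|Y_{\lambda,c,r}(\beta)(\Fp)|=\sum_{j=r}^n\binom jr_p\,y_j(p)
\qquad(0\leq r\leq n).
\]
This system is unitriangular. So the left-hand sides are all finitely
polynomial if and only if the $y_j$ are.

Annihilators give a bijection from filtrations of $V$ of type $\lambda$ to
filtrations of $V^*$ of type $\lambda^*=(\lambda_d-\lambda_{d+1-i})_i$. In
an adapted basis, $\mcE^\perp$ is spanned by the $v_i^*\wedge v_j^*$ with
$\lambda_i+\lambda_j>c$. It is therefore the space ``$\mcE$'' for
$\lambda^*$ and $c^*=2\lambda_d-c-1$. Since
\[
\dim(\mcW\cap\mcE^\perp)=n-\dim\mcE+\dim(R\cap\mcE),
\]
the functions $y_j$ for $(\beta,\lambda,c)$ and for
$(\beta^\perp,\lambda^*,c^*)$ agree up to a shift of $j$.
\end{proof}

\subsection{Varieties with holomorphic forms}
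Call $(d,n)$ \emph{witnessed} if some $Y=Y_{\lambda,c,r}(\beta)$ has
positive dimension and $H^0(Y,K_Y)\neq0$. As $\bfU_\C$ is connected and the
families are smooth and projective over it, this does not depend on the
transverse point $\beta$. We may thus test it at a general complex point.
By Proposition~\ref{prop:criterion} and Lemmas~\ref{lem:pure}
and~\ref{lem:dual}, we obtain the following.

\begin{corollary}\label{cor:witness}
If $(d,n)$ or $(d,N-n)$ is witnessed and both $\beta$ and $\beta^\perp$ are
transverse, then $\zeta_{G_\beta}(s)$ is not finitely uniform.
\end{corollary}

Below, $A$ and $U$ also denote the tautological bundles on $\Gr(a,V)$ and
$\Gr(r,\mcW)$, and $H_A=c_1(A^*)$, $H_U=c_1(U^*)$. Both classes are globally
generated.

\begin{lemma}\label{lem:pfaff}
Let $2\leq a\leq d-2$ and $a\equiv d\bmod2$. Then $(d,n)$ is witnessed for
all $n$ in the interval
\[
J_a=\left[\binom a2+2,\ \frac{d(a-1)}2\right].
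\]
\end{lemma}

\begin{proof}
Take $\lambda=(0^a,1^{d-a})$ and $c=r=1$. Then
$Y\subseteq\Gr(a,V)\times\PP(\mcW)$ consists of the pairs $(A,[\phi])$ with
$A$ in the radical of $\phi$. It is the zero locus of
$(A\wedge V)^*\otimes U^*$. The bundle $(A\wedge V)^*$ has rank
$\binom a2+a(d-a)$ and first Chern class $(d-a-1)H_A$. Hence
$\dim Y=n-1-\binom a2\geq1$, and adjunction gives
\[
K_Y=-(a+1)H_A+\Bigl(\binom a2+a(d-a)-n\Bigr)H_U .
\]
The Pfaffian of the form induced by $\phi$ on $V/A$ is a section of the
class $D=\frac{d-a}2H_U-H_A$ on $Y$, and we may rewrite
\[
K_Y=(a+1)D+\Bigl(\frac{d(a-1)}2-n\Bigr)H_U .
\]
The forms of corank at least $a$ make up an irreducible projective variety
of codimension $\binom a2$, whose general member has corank $a$. A general
$\mcW$ therefore contains a form of corank exactly $a$. The Pfaffian does
not vanish at the corresponding point of $Y$, so $K_Y$ has a nonzero
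section.
\end{proof}

\begin{lemma}\label{lem:iso}
The pair $(d,n)$ is witnessed in each of the following cases.
\begin{enumerate}
\item $d$ is even and $d/4+3\leq n\leq d(d+2)/8$.
\item $n=3$, and $d$ is $9$ or odd and at least $15$.
\item $n=4$, and $d$ is $9$, $11$, or odd and at least $15$.
\item $(d,n)=(7,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)--(3), take $\lambda=(0^a,1^{d-a})$ and $c=0$. Then $Y$ is the zero
locus of $\bigwedge^2A^*\otimes U^*$ in $\Gr(a,V)\times\Gr(r,\mcW)$. If it is
nonempty, then
\begin{align*}
\dim Y&=a(d-a)+r(n-r)-r\binom a2,\\
K_Y&=\bigl(r(a-1)-d\bigr)H_A+\Bigl(\binom a2-n\Bigr)H_U ,
\end{align*}
where $H_U=0$ if $r=n$. It suffices to find $a$ and $r$ such that $Y$ is
nonempty, its dimension is positive, and $K_Y$ is globally generated.

(1) Let $a=d/2+1$ and $r=2$. Then $\dim Y=2n-5-d/2\geq1$, the coefficient of
$H_A$ is zero, and $\binom a2=d(d+2)/8\geq n$. The Pfaffian hypersurface in
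$\PP(\mcW)$ has degree $d/2\leq2n-5$, so it contains a line \cite{BV}. The
Kronecker normal form of this singular pencil has at least two blocks of
odd size. A block of size $2k+1$ has a common isotropic subspace of
dimension $k+1$, and the regular part has a common Lagrangian subspace.
Hence the pencil has a common isotropic subspace of dimension $d/2+1$, and
$Y\neq\varnothing$.

(2), (3) By the theorem of Buhler, Gupta and Harris \cite{BGH}, any $r\geq2$
alternating forms on $\C^d$ have a common isotropic subspace of dimension
$a$ if $2a+r(a-1)\leq2d$. With $r=n$, it is thus enough that
\[
d\leq n(a-1)<2d-2a .
\]
Take $a=\lceil d/n\rceil+1$, so that the first inequality holds. For $n=3$
we have $a\leq(d+5)/3$, which gives the second for $d\geq17$. It also holds
for $(d,a)=(9,4)$ and $(15,6)$. For $n=4$ we have $a\leq(d+7)/4$, which gives
it for $d\geq15$. It also holds for $(d,a)=(11,4)$. For $(d,n)=(9,4)$ take
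$r=3$ and $a=4$. Then $Y\neq\varnothing$, $\dim Y=5$ and $K_Y=2H_U$.

(4) Take $\lambda=(0^2,1^2,2^3)$, $c=1$ and $r=3$. The curve $Y$ consists of
the flags $V_0\subset V_1$, of dimensions $2$ and $4$, with
$\beta(V_0,V_1)=0$. These flags are the lines on the variety of isotropic
$3$-spaces in $\Gr(3,7)$, which is Mukai's Fano threefold of genus $12$. For
general $\beta$ its lines are parametrized by a smooth plane quartic
\cite{Mukai,Schreyer}. So $Y$ has genus $3$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:uniform}}
By Corollary~\ref{cor:witness}, it remains to show that $(d,n)$ or
$(d,N-n)$ is witnessed whenever $3\leq n\leq N/2$ and $(d,n)$ is neither
$(4,3)$, nor $(5,3)$, nor listed in \eqref{eq:exc}.

Suppose first that $d\geq11$. No integer lies between $J_a$ and $J_{a+2}$
if
\begin{equation}\label{eq:gap}
a^2+3a+4\leq d(a-1).
\end{equation}
Let $a\geq3$ be such that $J_a$ ends below $N/2$. Then $d\geq2a$, so
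$J_{a+2}$ is defined. Inequality \eqref{eq:gap} holds for $a=3,4,5$ because
$d\geq11$, and for $a\geq6$ because $d\geq2a$. Lemma~\ref{lem:pfaff} thus
covers all $n\leq N/2$ with $n\geq5$ if $d$ is odd, and with $n\geq8$ if $d$
is even.

For odd $d$, Lemma~\ref{lem:iso} covers $n=3,4$, apart from $(11,3)$,
$(13,3)$ and $(13,4)$. For even $d$, the interval $J_2=[3,d/2]$ covers
$3\leq n\leq7$, apart from $(12,7)$, which falls under
Lemma~\ref{lem:iso}(1).

The cases $5\leq d\leq10$ are collected in the following table.
\[
\begin{array}{c|c|l|l|l}
d&N&\text{Lemma~\ref{lem:pfaff}}&\text{Lemma~\ref{lem:iso}}&
\text{not covered}\\\hline
5&10&\{5\}&&3,\ 4\\
6&15&\{3\},\ [8,9]&[5,6]&4\\
7&21&[5,7],\ [12,14]&\{3\}&4,\ 10\\
8&28&[3,4],\ [8,12]&[5,10]&13,\ 14\\
9&36&[5,9],\ [12,18],\ [23,27]&[3,4]&\\
10&45&[3,5],\ [17,25]&[6,15]&16
\end{array}
\]
The last column lists the $n\in[3,N/2]$ for which neither $n$ nor $N-n$
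occurs in the two preceding columns. Apart from $(5,3)$, all these pairs are
in \eqref{eq:exc}. For $d\leq4$, only $(4,3)$ has $3\leq n\leq N/2$.\qed

\section{Corollaries and porisms}\label{sec:cor}

\subsection{Local poles and global growth}
Problems 4.5 and 4.6 of \cite{Voll11} ask for the abscissae of convergence
of such zeta functions and for the denominators of their Euler factors. For
transverse $\beta$, both are governed by the set $\Sigma_{d,n}$ of types
with $X_\tau(\beta)\neq\varnothing$. This set does not depend on $\beta$,
because $\bfU$ is connected and the families are smooth and proper over it.
It can be computed by Schubert calculus: $\tau\in\Sigma_{d,n}$ if and only if
the top Chern class of $\bfG\times^{\bfP_\tau}(\bfB/\bfB_\tau)$ is nonzero.

If $\tau'$ lies in the closure of the cone containing $\tau$, then
$\bfB_\tau\subseteq\bfB_{\tau'}$. So $\Sigma_{d,n}$ is the set of integral
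points of a union of closures of cones in $\mathcal C_{d,n}$. The integral
points of each closure form a finitely generated monoid. Let
$\mathcal H_{d,n}$ be the union of the minimal generating sets of these
monoids, and $\mathcal R_{d,n}\subseteq\mathcal H_{d,n}$ the set of primitive
generators of their extreme rays.

\begin{corollary}\label{cor:poles}\leavevmode
\begin{enumerate}
\item If $\beta\in\bfB(\lri)$ has transverse reduction, then
\[
\zeta_{L_\beta(\lri)}(s)\prod_{\tau\in\mathcal R_{d,n}}
\bigl(1-q^{E(\tau)-s|\tau|}\bigr)
\]
is a polynomial in $q^{-s}$.
\item If $\beta\in\bfB(\Z)$ is transverse over $\Q$, then
$\zeta_{G_\beta}(s)$ has abscissa of convergence
\[
\max_{\tau\in\mathcal H_{d,n}}\frac{E(\tau)+1}{|\tau|}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) This is the standard denominator for the generating functions $Z_C$ of
the cones that contribute to \eqref{eq:main2}.

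(2) The abscissa of each Euler factor is strictly smaller than that of the
product \cite[Sections~3 and~4]{dSG}, so we may discard finitely many
primes. The remaining product converges at a real $s$ if and only if
\[
\sum_p\ \sum_{0\neq\tau\in\Sigma_{d,n}}
|X_\tau(\beta)(\Fp)|\,p^{E(\tau)-\delta(\tau)-s|\tau|}<\infty .
\]
By the Lang--Weil estimates and Chebotarev's theorem, the ratios
$|X_\tau(\beta)(\Fp)|/p^{\delta(\tau)}$ are uniformly bounded above, and are
bounded away from zero on a set of primes of positive density. Convergence
thus forces $s|\tau|>E(\tau)+1$ for all $\tau\in\mathcal H_{d,n}$.
Conversely, $E$ and $|\cdot|$ are additive on each of the monoids above.
These inequalities therefore make the inner sum $O(p^{-1-\varepsilon})$ for
some $\varepsilon>0$.
\end{proof}

\subsection{The groups $\Delta_{m,2}$}
Let $m\geq1$ and $d=2m+1$. The Lie ring $L_{m,2}$ has a basis consisting of
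$\mathcal V=\{x_1,\dots,x_m,y_1,\dots,y_{m+1}\}$ and
$\mathcal Z=\{z_1,z_2\}$. Its nonzero brackets are, up to antisymmetry,
\[
[x_i,y_i]=z_1,\qquad[x_i,y_{i+1}]=z_2\qquad(i\in[m]).
\]
It is graded by the weights
\begin{equation}\label{eq:chi}
\chi(x_i)=-i,\quad\chi(y_j)=j,\quad\chi(z_1)=0,\quad\chi(z_2)=1 .
\end{equation}

We use two families of linear forms on the functions
$\nu:\mathcal V\cup\mathcal Z\to\Z$. The family $\Phi$ consists of the forms
$\nu(u)-\nu(u')$, for distinct $u,u'$ both in $\mathcal V$ or both in
$\mathcal Z$. The family $\Psi$ consists of the forms
$\nu(z)-\nu(u)-\nu(u')$, for $z\in\mathcal Z$ and two-element subsets
$\{u,u'\}\subseteq\mathcal V$. For such a form $\alpha$, put
\[
\langle\alpha,\nu\rangle=
\begin{cases}
\alpha(\nu)_+&\text{if }\alpha(\chi)>0,\\
(\alpha(\nu)-1)_+&\text{otherwise},
\end{cases}
\]
and define
\[
D(\nu)=d\bigl(\nu(z_1)+\nu(z_2)\bigr)
+\sum_{\alpha\in\Phi}\langle\alpha,\nu\rangle
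-\sum_{\alpha\in\Psi}\langle\alpha,\nu\rangle .
\]
Let $\mathcal M_m$ be the set of $\nu\geq0$ such that, for all $i\in[m]$,
\[
\nu(z_1)\leq\nu(x_i)+\nu(y_i),\qquad\nu(z_2)\leq\nu(x_i)+\nu(y_{i+1}).
\]
We write $|\nu|$ for the sum of the values of $\nu$.

\begin{theorem}\label{thm:delta}
For every $m\geq1$ and every compact discrete valuation ring $\lri$,
\[
\zeta_{L_{m,2}(\lri)}(s)=\sum_{\nu\in\mathcal M_m}q^{D(\nu)-s|\nu|}.
\]
In particular, all Euler factors of $\zeta_{\Delta_{m,2}}(s)$ are given by
one rational function in $p$ and $p^{-s}$. The number of subgroups of index
$p^k$ is a polynomial in $p$ with non-negative integer coefficients.
\end{theorem}

\begin{proof}
Let $\beta$ be the bracket of $L_{m,2}$. We first show that, over any field,
the map $\mathfrak{gl}(V)\to\bfB$, $g\mapsto g\cdot\beta$, is surjective. As
$\dim\bfB=d^2-d$, it suffices to show that its kernel has dimension at
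most $d$. The kernel is defined by $\beta(gu,v)+\beta(u,gv)=0$, and splits
into three parts.
\begin{itemize}
\item For $gx_i=\sum_j\phi_{ij}y_j$, the equations are
$\phi_{ij}=\phi_{ji}$ and $\phi_{i,j+1}=\phi_{j,i+1}$ for $i,j\in[m]$. So
$\phi_{ij}$ depends only on $i+j$, which leaves at most $2m$ parameters.
\item For $gy_j=\sum_i\psi_{ij}x_i$, put $\psi_{0j}=\psi_{m+1,j}=0$. The
equations are $\psi_{ij}=\psi_{ji}$ and $\psi_{i-1,j}=\psi_{j-1,i}$ for
$i,j\in[m+1]$. So $\psi$ is constant on antidiagonals. Each of these meets
a zero row, whence $\psi=0$.
\item For $gx_i=\sum_ja_{ij}x_j$ and $gy_j=\sum_ib_{ji}y_i$, put
$a_{i0}=a_{i,m+1}=0$. The equations are $b_{ji}=-a_{ij}$ and
$b_{j,i+1}=-a_{i,j-1}$ for $i\in[m]$, $j\in[m+1]$. So $a$ determines $b$ and
is constant on diagonals. Every diagonal but the main one meets a zero
column, so $a$ is scalar.
\end{itemize}
The kernel has dimension at most $2m+1=d$, as required. By
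Lemma~\ref{lem:open}, $\beta$ is transverse over every field.

The cocharacter $\chi$ of $\bfG$ fixes $\beta$ and has distinct weights on
$V$ and on $W$. Its fixed points in $X_\tau(\beta)$ are therefore coordinate
filtrations. They correspond to the rearrangements $\nu$ of $\tau$ that lie
in $\mathcal M_m$. At such a point, the tangent space of $\Fl_\tau$ has the
weights $\alpha(\chi)$ for $\alpha\in\Phi$ with $\alpha(\nu)\geq1$. By
\eqref{eq:trans}, the normal space of $X_\tau(\beta)$ has the weights
$\alpha(\chi)$ for $\alpha\in\Psi$ with $\alpha(\nu)\geq1$. The
Bia{\l}ynicki-Birula cell at $\nu$ is an affine space over $\Fq$; see
\cite{Brosnan}. Its dimension is the number of positive weights in the
first list minus the number in the second. On the other hand,
\[
E(\tau)-\delta(\tau)=d|\mu|+\sum_{\alpha\in\Phi}(\alpha(\nu)-1)_+
-\sum_{\alpha\in\Psi}(\alpha(\nu)-1)_+ .
\]
The sum of these two numbers is $D(\nu)$, so the formula follows from
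\eqref{eq:main}.

Each coefficient is thus a Laurent polynomial in $q$ with non-negative
coefficients. It takes integral values at all prime powers, so no negative
powers of $q$ occur. Rationality follows from \eqref{eq:main2}.
\end{proof}

\begin{example}
For $m=1$, there are four $\nu\in\mathcal M_1$ with $|\nu|=2$ and
$\nu(z_1)+\nu(z_2)=1$. They have $D(\nu)=3,4,4,5$ and contribute
$q^3(q+1)^2$. This agrees with \eqref{eq:pairs}: there are $q+1$ forms up to
scaling, each has $q+1$ isotropic planes, and each resulting pair of lattices
has $q^3$ lifts.
\end{example}

\begin{remark}
For $n\geq3$, the Lie rings $L_{m,n}$ are not transverse. In the notation of
\cite{Voll20}, the generators $y_{\mathbf f}$ span a common isotropic subspace
of some dimension $f$ and codimension $e<f$. The variety of such subspaces
is nonempty, but its expected dimension $ef-n\binom f2$ is negative. The
subalgebra zeta functions of these rings for $m\geq2$ remain unknown.
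\end{remark}

\end{document}
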